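\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{emp}[dfn]{Example}
\newenvironment{prf}{\noindent{\it Proof}\ }{\hfill$\Box$\medskip}

\newcommand{\p}{\partial}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\e}{\epsilon}
\newcommand{\Res}{\operatorname*{Res}}

\title{W-constraints for the partition function\\ of the extended $r$-reduced KP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Bertola--Yang partition function satisfies the full set of $\mathcal W(\mathfrak{gl}_{r+1})$-constraints for every $r\ge2$, as conjectured by Borot, Kramer and Sch\"uler, and that these constraints alone determine it. It is the member $N=1$ of an explicit family of solutions $Z_N$, $N\in\CC$, which we also compute by topological recursion on a smooth rational curve. The same method decides which twisted $\mathcal W(\mathfrak{gl}_n)$-constraints with at least two cycles can be solved for generic zero modes, and shows that the solution is then a tau function.
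\end{abstract}

\section{Introduction and results}

Bertola and Yang \cite{BY} constructed a solution of the extended $r$-reduced KP hierarchy singled out by a string equation. For $r=2$ it is Buryak's solution \cite{Bu}, which governs the open intersection numbers of Pandharipande, Solomon and Tessler \cite{PST}. Buryak, Clader and Tessler \cite{BCT2,BCT3} conjectured that it governs open $r$-spin theory for all $r$. They proved this for disks, and Tessler and Zhao \cite{TZ} recently proved it for cylinders.

For $r=2$ the string equation is the first of an infinite set of W-constraints, found by Alexandrov \cite{A1,A2}. Borot, Bouchard, Chidambaram, Creutzig and Noshchenko \cite{BBCCN} built analogous constraints for all $r$ from $\mathcal W(\mathfrak{gl}_{r+1})$, and asked whether their solution is the Bertola--Yang function. Borot, Kramer and Sch\"uler conjectured that it is \cite[Conjecture 8.11]{BKS}. To our knowledge this has remained open for $r\ge3$. Here we prove it, solve the constraints for all values of their free parameter, and find the exact range of twists for which such a result holds.

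Let $r\ge2$, $\p=\p/\p T_1$ and $L=\p^r+u_1\p^{r-2}+\dots+u_{r-1}$. The extended $r$-reduced KP hierarchy is
\begin{equation}\label{ext}
\frac{\p L}{\p T_k}=\big[(L^{k/r})_+,L\big],\qquad \frac{\p\Psi}{\p T_k}=(L^{k/r})_+\Psi,\qquad k\ge1 .
\end{equation}
The times of \cite{BY} are $t_k=k(k-r)(k-2r)\cdots T_k$, where only positive factors are taken. We keep the letter $x$ for the spectral variable. Put
\[
L_{-1}^{(N)}=\sum_{k\ge1}(k+r)T_{k+r}\frac{\p}{\p T_k}+\frac12\sum_{k=1}^{r-1}k(r-k)T_kT_{r-k}+NrT_r-\frac{\p}{\p T_1}.
\]
Let $Z$ be the closed $r$-spin partition function, that is, the $r$-reduced tau function with $L^{(0)}_{-1}Z=0$ and $Z(0)=1$. For the corresponding $L$ and $k\ge0$, let $\Psi_k$ be the solution of \eqref{ext} that equals $T_1^k/k!$ at $T_{\ge2}=0$. The Bertola--Yang partition function is $Z_E=Z\Psi_0$. The main theorem of \cite{BY} gives a residue formula for $\Psi_0$, proves $L_{-1}^{(1)}Z_E=0$, and shows that this equation \emph{together with} \eqref{ext} determines $\Psi_0$ up to a constant factor.

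\paragraph{W-constraints.} We define the constraints for a general twist. Fix $d\ge2$, pairs of coprime positive integers $(r_\mu,s_\mu)$ and constants $c_\mu\in\CC^*$, $1\le\mu\le d$, such that
\begin{equation}\label{data}
\frac{s_1}{r_1}\le\dots\le\frac{s_d}{r_d},\qquad c_\mu^{r_\mu}\ne c_\nu^{r_\nu}\ \text{ if }\mu\ne\nu\text{ and }(r_\mu,s_\mu)=(r_\nu,s_\nu).
\end{equation}
We also allow $(r_d,s_d)=(1,\infty)$. The \emph{zero modes} are numbers $Q_1,\dots,Q_d$ with sum zero. Let $n=\sum r_\mu$, and divide the \emph{sheets} $a=1,\dots,n$ into consecutive \emph{components} of sizes $r_1,\dots,r_d$. As $a$ runs over the component $\mu$, let $\zeta_a$ run over the $r_\mu$-th roots of $x$. Put $\sigma_a=s_\mu/r_\mu$ and $\eta_a=c_\mu\zeta_a^{s_\mu}$, with $\eta_a=0$ if $s_\mu=\infty$. For times $T_{\mu,k}$, $k\ge1$, put
\[
M_a^\circ=\frac1{r_\mu}\Big(Q_\mu+\sum_{k\ge1}kT_{\mu,k}\zeta_a^k\Big),\qquad M_a=\frac{\eta_a}{\hbar}+M_a^\circ,\qquad D_a=\frac1{r_\mu}\sum_{k\ge1}\zeta_a^{-k}\frac{\p}{\p T_{\mu,k}} .
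\]
For $a\ne b$ let $B_{ab}=\zeta_a\zeta_b/\big(r_\mu^2(\zeta_a-\zeta_b)^2\big)$ if both sheets lie in the component $\mu$, and $B_{ab}=0$ if they lie in different components. Define
\begin{equation}\label{Wdef}
W^i(x)=\sum_{|I|=i}\ \sum_{\mathfrak m}\ \prod_{\{a,b\}\in\mathfrak m}B_{ab}\ :\!\!\prod_{a\in I\setminus\bigcup\mathfrak m}(M_a+D_a)\!:\ ,\qquad 1\le i\le n .
\end{equation}
Here $I$ is a set of sheets, $\mathfrak m$ runs over the sets of disjoint pairs in $I$, and the colons move derivatives to the right. Only integer powers of $x$ occur in $W^i(x)$.

\begin{dfn}
Put $\ell(1)=1$ and $\ell(i)=\lceil\sigma_1+\dots+\sigma_{i-1}\rceil$ for $2\le i\le n$. The \emph{W-constraints} on a series $\ZZ$ in the times are
\begin{equation}\label{W}
W^i(x)\,\ZZ=\OO(x^{\ell(i)}),\qquad i=1,\dots,n,
\end{equation}
meaning that the coefficients of all $x^k$ with $k<\ell(i)$ vanish.
\end{dfn}

These are the twisted, dilaton-shifted $\mathcal W(\mathfrak{gl}_n)$-constraints at self-dual level of \cite{BBCCN,BKS}. The Planck constant of those papers is our $\hbar^2$, and their variables are our $\hbar T_{\mu,k}$. The \emph{open $r$-spin case} is
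\begin{equation}\label{open}
d=2,\qquad (r_1,s_1)=(r,r+1),\quad c_1=-\tfrac1r,\qquad (r_2,s_2)=(1,\infty),\qquad Q_1=-Q_2=N .
\end{equation}
In this case $n=r+1$ and $\ell(i)=i$, and we write $T_k=T_{1,k}$, $S_k=T_{2,k}$.

For $\nu\in\CC$ let $\varphi_\nu(z)\in z^\nu\big(1+\hbar z^{-r-1}\CC[[\hbar z^{-r-1}]]\big)$ be the normalized saddle point expansion at $w=z$ of the Pearcey-type integral
\begin{equation}\label{pearcey}
z^{\frac{r-1}2}\int w^\nu\exp\frac1\hbar\Big(\frac{w^{r+1}}{r(r+1)}-\frac{wz^r}{r}+\frac{z^{r+1}}{r+1}\Big)\,dw .
\end{equation}
An explicit formula is \eqref{gauss} below. Writing $[z^j]$ for the coefficient of $z^j$, define
\begin{equation}\label{ZN}
Z_N(T)=\lim_{l\to\infty}\det\Big([z^j]\,e^{-\sum_{m\ge1} T_mz^m}\,z^{-N}\varphi_{N+k}(z)\Big)_{0\le j,k<l}.
\end{equation}

\begin{thm}\label{main}
Let $r\ge2$, $N\in\CC$ and $\hbar\in\CC^*$.
\begin{enumerate}
\item[(i)] The limit \eqref{ZN} exists in $\CC[[T]]$. It is a KP tau function whose coefficients are polynomial in $N$, and $L_{-1}^{(N)}Z_N=0$.
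\item[(ii)] In the case \eqref{open}, the solutions of \eqref{W} in $\CC[[T,S]]$ are exactly the constant multiples of
\[
\ZZ_N(T,S)=Z_N(T)\big|_{T_{rk}\mapsto T_{rk}-S_k,\ k\ge1}.
\]
\item[(iii)] If $\hbar=1$ and $N$ is a non-negative integer, then
\[
Z_N=Z\cdot\det\big(\p^j\Psi_k\big)_{0\le j,k<N}.
\]
In particular $Z_0=Z$ and $Z_1=Z_E$.
\end{enumerate}
\end{thm}

The case $N=1$ is the conjecture quoted above. No hierarchy is assumed in the uniqueness statement (ii). By \cite[Theorem 5.23]{BKS}, it follows that $Z_E$ is computed by topological recursion on the reducible curve $y(y^r-x)=0$.

There is also a description by a smooth curve. For $\kappa\ne0$ let $\omega_{g,m}$ be the Eynard--Orantin differentials \cite{EO} of
\begin{equation}\label{curve}
x=w^r+\frac\kappa w,\qquad \omega_{0,1}=-\frac wr\,dx,\qquad \omega_{0,2}=\frac{dw_1\,dw_2}{(w_1-w_2)^2}.
\end{equation}
Expand them at $w=\infty$ in the coordinate $z=x^{1/r}\sim w$, after subtracting $dz_1dz_2/(z_1-z_2)^2$ from $\omega_{0,2}$. For $k_j\ge1$ let $F_{g,m}[k_1,\dots,k_m]$ be the coefficient of $\prod_j z_j^{-k_j-1}dz_j$.

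\begin{thm}\label{smooth}
The coefficient $F_{g,m}[k_1,\dots,k_m]$ vanishes unless $b=\frac{k_1+\dots+k_m}{r+1}-(2g-2+m)$ is a non-negative integer, and then it is a constant multiple of $\kappa^b$. Moreover
\[
\frac{\p^m\log Z_N}{\p T_{k_1}\cdots\p T_{k_m}}\Big|_{T=0}=\sum_{g\ge0}\hbar^{2g-2+m}F_{g,m}[k_1,\dots,k_m]\Big|_{\kappa=r\hbar N}.
\]
\end{thm}

The curve \eqref{curve} has only simple ramification points. Hence Eynard's formula \cite{E} expresses every coefficient of $\log Z_E$ through tautological integrals over moduli spaces of closed curves. In the conjectural open theory, $b$ should count boundary components. We do not construct open $r$-spin intersection numbers in higher genus, so the geometric conjectures \cite[Conjecture 1]{BCT3} and \cite[Conjecture 8.10]{BKS} are not proved here.

Our last result treats all the data \eqref{data}.

\begin{thm}\label{class}
For any data \eqref{data} the following are equivalent.
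\begin{enumerate}
\item[(a)] The constraints \eqref{W} have a nonzero solution in $\CC[T][[\hbar]]$ for all $Q$ in a Zariski dense subset of the hyperplane $\sum Q_\mu=0$.
\item[(b)] $s_1$ divides $r_1+1$, $\ s_2=\dots=s_{d-1}=1$, and $s_d$ divides $r_d-1$ or is infinite.
\item[(c)] For every $Q$ with $\sum Q_\mu=0$ there is a unique solution $\ZZ\in\CC[T][[\hbar]]$ with $\ZZ|_{T=0}=1$, and it is a tau function of the $(r_1,\dots,r_d)$-reduced $d$-component KP hierarchy.
\end{enumerate}
\end{thm}

The conditions (b) come from \cite[Theorem 2.11]{BKS}, where existence and uniqueness are derived from the representation theory of $\mathcal W(\mathfrak{gl}_n)$. That paper obtains weaker necessary conditions and suggests that its sufficient ones are generically optimal. The new parts of Theorem \ref{class} are this optimality and the integrability of the solution.

\paragraph{The method.} We describe a tau function by a subspace stable under a differential operator, following Kac and Schwarz \cite{KS}. The series $\varphi_\nu$ come from the generalized Kontsevich model with a logarithmic term \cite{KMMM}, which Alexandrov used for $r=2$. The idea that loop equations compute the characteristic polynomial of a connection is taken from \cite{BBE,BEM}; it was used in \cite{BCGS} to obtain W-constraints when $d=1$. The new step is to give each $\varphi_\nu$ a second component, the expansion of the integral in \eqref{pearcey} at the endpoint $w=0$. The pairs define a connection of rank $r+1$ with no singularity at $x=0$, and this yields all the constraints at once.

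Section 2 computes the action of the currents $W^i$ on tau functions. Sections 3, 4 and 5 prove Theorems \ref{main}, \ref{smooth} and \ref{class}, respectively.

\section{Tau functions and W-currents}

\paragraph{Notations.} Let $H=\bigoplus_\mu\CC((z_\mu))=H_+\oplus H_-$, where $H_+$ consists of the non-negative powers and $H_-$ of the negative ones. Denote the projections by $\pi_\pm$. We let $x$ act on the $\mu$-th summand as $z_\mu^{r_\mu}$. The $n$ monomials $z_\mu^j$, $0\le j<r_\mu$, form the \emph{standard basis} of $H_+$ over $\CC[[x]]$. For $h\in H$ and a sheet $a$ in the component $\mu$, let $h_a$ be the value of the $\mu$-th summand at $z_\mu=\zeta_a$. Thus the $\eta_a$ are the values of an element $\eta\in H_+$. We write $e_i$ for the elementary symmetric polynomials, and $e_i(A)$ for the sum of the principal $i\times i$ minors of a matrix $A$.

Let $\hbar=\e^2$ with $\e$ a formal variable. Extend scalars to $\HH=\bigoplus_\mu\CC[T]((z_\mu))[[\e]]=\HH_+\oplus\HH_-$. Define two operators on $\HH$, summand by summand, by
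\[
\gamma=\exp\sum_{k\ge1}T_{\mu,k}z_\mu^k,\qquad \nabla=x\p_x+\frac\eta\hbar+\frac{Q_\mu}{r_\mu}-\frac{r_\mu-1}{2r_\mu}.
\]

Let $\mathcal E=\operatorname{End}_{\CC((x))}H$ and $G\in1+\e\,\mathcal E[[\e]]$. The subspace $\VV=G\HH_+$ satisfies $x\VV\subset\VV$. It is the graph of the map $\Theta=\pi_-G\,(\pi_+G|_{\HH_+})^{-1}$ from $\HH_+$ to $\HH_-$. Each $\e$-coefficient of $\Theta$ lowers the order in $x$ by a bounded amount, so it has finitely many nonzero entries in the monomial bases. Therefore
\begin{equation}\label{tau}
\tau_G(T)=\det\nolimits_{\HH_+}\big(\gamma\pi_+\gamma^{-1}(1+\Theta)\big)=\det\nolimits_{\HH_+}\big(1+\gamma\pi_+\gamma^{-1}\Theta\big)\in\CC[T][[\e]]
\end{equation}
is a finite determinant modulo each power of $\e$, and $\tau_G(0)=1$. This is the Sato--Segal--Wilson tau function of $\VV$, a tau function of the $(r_1,\dots,r_d)$-reduced $d$-component KP hierarchy \cite{SW,KL}.

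The subspace $\gamma^{-1}\VV=(\gamma^{-1}G\gamma)\HH_+$ is likewise the graph of a map $\Theta_T$. Thus $\gamma^{-1}(1+\Theta)=(1+\Theta_T)\pi_+\gamma^{-1}(1+\Theta)$. If $\gamma'$ corresponds to other times $T'$, this gives
\begin{equation}\label{cocycle}
\tau_G(T+T')=\tau_G(T)\,\det\big(1+\gamma'\pi_+\gamma'^{-1}\Theta_T\big).
\end{equation}

A \emph{point} $v$ on the component $\mu$ is a nonzero complex value of $z_\mu$. Let $[v^{-1}]$ be the vector of times $T_{\nu,k}=\delta_{\mu\nu}v^{-k}/k$. Let $C_v\in H_+$ equal $1/(v-z_\mu)$ on the $\mu$-th summand and $0$ on the others, and let $K_v=(1+\Theta_T)C_v$. Their $\e$-coefficients are rational functions. Denote their values at a point $u$ by $C(u,v)$ and $K(u,v)$. The next lemma is the classical Fay identity; we prove it to fix conventions.

\begin{lem}\label{fay}
For distinct points $u_1,v_1,\dots,u_m,v_m$, with $u_j$ and $v_j$ on the same component,
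\[
\tau_G\Big(T+\sum_j\big([v_j^{-1}]-[u_j^{-1}]\big)\Big)\,\det\big(C(u_i,v_j)\big)=\tau_G(T)\,\det\big(K(u_i,v_j)\big).
\]
\end{lem}
\begin{prf}
In \eqref{cocycle} we have $\gamma'=\prod(1-z_\mu/u_j)/(1-z_\mu/v_j)$, with the product taken over the points on the component $\mu$. For $h\in H_-$, the series $\pi_+(\gamma'^{-1}h)$ is the sum of the polar parts of $\gamma'^{-1}h$ at the $u_j$. Hence $\gamma'\pi_+\gamma'^{-1}h$ is the linear combination of the $C_{v_j}$ that agrees with $h$ at all the $u_i$. Put $\mathbf C=(C(u_i,v_j))$ and $\mathbf K=(K(u_i,v_j))$. By the rule $\det(1+XY)=\det(1+YX)$, the determinant in \eqref{cocycle} equals $\det\big(1+\mathbf C^{-1}(\mathbf K-\mathbf C)\big)$.
\end{prf}

Let $\chi_1,\dots,\chi_n$ be the images of the standard basis under $1+\Theta_T$. They agree with the standard basis modulo $\e$, so they form a basis of $\gamma^{-1}\VV$ over $\CC[T][[x,\e]]$. Define a matrix $A(x)$, depending on $T$, by
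\[
\nabla(\gamma\chi_\alpha)=\sum_\beta\gamma\chi_\beta\,A_{\beta\alpha}(x).
\]

\begin{prp}\label{key}
We have $W^i(x)\,\tau_G=e_i(A(x))\,\tau_G$ for $i=1,\dots,n$.
\end{prp}
\begin{prf}
Let $\Phi(x)$ be the matrix with entries $\Phi_{a\alpha}=(\chi_\alpha)_a$. Modulo $\e$ it is block Vandermonde, so it is invertible. The definition of $A$ reads $x\p_x\Phi+\Delta\Phi=\Phi A$, where $\Delta=\operatorname{diag}\big(M_a-\frac{r_\mu-1}{2r_\mu}\big)$. So $A$ is conjugate to $\tilde A=(x\p_x\Phi)\Phi^{-1}+\Delta$.

Fix $x_0\in\CC^*$ and put $v_a=\zeta_a(x_0)$. The vector $(x_0-x)K_{v_b}$ lies in $\gamma^{-1}\VV$. Its projection to $\HH_+$ is $(x_0-x)C_{v_b}-\pi_+(x\Theta_TC_{v_b})$, which has degree less than $r_\nu$ on each summand $\nu$. It is therefore a combination of the $\chi_\alpha$ with coefficients independent of $x$. If $b$ lies in the component $\mu$, its value at $v_a$ is $\delta_{ab}r_\mu v_b^{r_\mu-1}$. This determines the coefficients and gives
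\begin{equation}\label{CD}
K(\zeta_a(x),v_b)=\frac{\big(\Phi(x)\Phi(x_0)^{-1}\big)_{ab}}{x_0-x}\;r_\mu v_b^{r_\mu-1}.
\end{equation}

Fix a set of sheets $I$. Apply Lemma \ref{fay} to the points $v_a$ and $u_a=\zeta_a(x_a)$, $a\in I$, where the $x_a$ are independent variables near $x_0$. Multiply both sides by $\prod_a(v_a-u_a)(x_a/x_0)^{M_a}$, treating the $M_a$ for the moment as independent constants. Then apply $\prod_ax_a\p_{x_a}$ and set all $x_a=x_0$.

On the left, Cauchy's determinant formula gives
\[
\prod_a(v_a-u_a)\,\det\big(C(u_a,v_b)\big)=\prod\Big(1+\frac{(u_a-v_a)(u_b-v_b)}{(u_a-v_b)(v_a-u_b)}\Big),
\]
where the last product is over the pairs $a<b$ of $I$ in a common component. Such a factor contributes $B_{ab}$ if both of its derivatives fall on it, and $0$ if only one does. A derivative that falls on the remaining factors contributes $M_a+D_a$. So we obtain the term of \eqref{Wdef} indexed by $I$, applied to $\tau_G$.

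On the right, use \eqref{CD} and move the factors $r_\mu v_b^{r_\mu-1}$ from the columns to the rows. We get $\tau_G$ times the determinant with entries
\[
\Big(\frac{x_a}{x_0}\Big)^{M_a}\,\frac{r_\mu v_a^{r_\mu-1}(v_a-u_a)}{v_a^{r_\mu}-u_a^{r_\mu}}\,\big(\Phi(x_a)\Phi(x_0)^{-1}\big)_{ab},
\]
where $\mu$ is now the component of $a$. Row $a$ depends only on $x_a$, and its derivative $x_a\p_{x_a}$ at $x_0$ has entries $\tilde A_{ab}$. So we obtain $\tau_G$ times the principal minor of $\tilde A$ indexed by $I$. Both sides are polynomial in the $M_a$, which may now be given their true values. Summing over $|I|=i$ finishes the proof.
\end{prf}

If $\hbar\nabla\VV\subset\VV$, then $\hbar\nabla$ induces a linear map on $\VV/x\VV$, which we call the \emph{residue}. Put $P_k=\#\{i:\ell(i)\le k\}$. Since $\ell$ is non-decreasing, $\ell(i)\le k$ holds exactly when $i\le P_k$.

\begin{cor}\label{crit}
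Suppose that $\hbar\nabla\VV\subset\VV$ and that the residue is nilpotent. Suppose also that, for each $k$, its $k$ largest Jordan blocks have total size at most $P_k$. Then $\tau_G$ satisfies \eqref{W}.
\end{cor}
\begin{prf}
The matrix $\hbar A(x)$ is a power series in $x$ whose constant term represents the residue. Put this term in Jordan form over the fraction field of $\CC[T][[\e]]$. A term of the principal minor indexed by $I$, $|I|=i$, is given by a permutation of $I$. Suppose that exactly $k$ of its entries are not $1$'s of the Jordan form. Then the term is $\OO(x^k)$. Deleting these $k$ arrows from the permutation leaves $k$ paths that cover $I$, each inside a Jordan block. Hence $i\le P_k$, that is, $k\ge\ell(i)$.
\end{prf}

We turn to uniqueness. In the next two lemmas $\CC$ may be replaced by any larger field $\Bbbk$, with $c_\mu,Q_\mu\in\Bbbk$. Let $\OO_\ell=\bigoplus_{i=1}^nx^{\ell(i)}\CC[[x]]$. The series $e_i(\eta)=e_i(\eta_1,\dots,\eta_n)$ has order at least $\sigma_1+\dots+\sigma_i$, so $(e_i(\eta))_i\in\OO_\ell$. Define $\Lambda:H\to\CC((x))^n$ by
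\[
(\Lambda h)_i=\sum_ah_a\,\frac{\p e_i(\eta)}{\p\eta_a}.
\]

\begin{lem}\label{linear}
The map $\Lambda$ is bijective, and $\Lambda^{-1}\OO_\ell\subset H_+$.
\end{lem}
\begin{prf}
We have
\[
h_a\prod_{b\ne a}(\eta_a-\eta_b)=\sum_i(-1)^{i-1}\eta_a^{n-i}(\Lambda h)_i .
\]
By coprimality and \eqref{data}, $\eta_a-\eta_b$ has order exactly $\min(\sigma_a,\sigma_b)$ in $x$. So $\Lambda$ is injective, hence bijective. The product on the left has order $\sum_{b=1}^{n-1}\min(\sigma_a,\sigma_b)$. For every $i$ this is at most $\sigma_1+\dots+\sigma_{i-1}$ plus the order of $\eta_a^{n-i}$. Hence $\Lambda h\in\OO_\ell$ forces $h_a$ to have non-negative order.
\end{prf}

\begin{lem}\label{unique}
Let $\hbar=u^p$ with $p\ge1$, and let $\ZZ\in\CC[T][[u]]$ be a nonzero solution of \eqref{W}. Then its lowest nonzero $u$-coefficient is a constant. In particular, a solution is determined by its value at $T=0$.
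\end{lem}
\begin{prf}
We may assume $\ZZ=f+\OO(u)$ with $f\ne0$. By \eqref{Wdef},
\[
\hbar^iW^i=e_i(\eta)+\hbar\sum_a\frac{\p e_i(\eta)}{\p\eta_a}(M_a^\circ+D_a)+\OO(\hbar^2).
\]
The first term is $\OO(x^{\ell(i)})$, so the coefficient of $u^p$ in \eqref{W} gives $\Lambda\big((M^\circ+D)f\big)\in\OO_\ell$. By Lemma \ref{linear}, $Df=0$.
\end{prf}

For later use we also record the form of \eqref{Wdef} on an exponential:
\begin{equation}\label{cumulant}
e^{-F}W^i(x)\,e^F=\sum_{|I|=i}\ \sum_{\Pi}\ \prod_{J\in\Pi}\Omega_J .
\end{equation}
Here $\Pi$ runs over the set partitions of $I$, $\Omega_{\{a\}}=M_a+D_aF$, $\Omega_{\{a,b\}}=B_{ab}+D_aD_bF$, and $\Omega_J=\big(\prod_{a\in J}D_a\big)F$ for $|J|\ge3$.

\section{Pearcey integrals and the open $r$-spin constraints}

In this section the data are \eqref{open}, and $z_1=z$, $z_2=x$. Put $\theta=\hbar z^{-r-1}$. The substitution $w=z(1+y)$ in \eqref{pearcey} gives
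\begin{equation}\label{gauss}
\varphi_\nu(z)=z^\nu\Big\langle(1+y)^\nu\exp\Big(\frac1{r(r+1)\theta}\sum_{j=3}^{r+1}\binom{r+1}jy^j\Big)\Big\rangle ,
\end{equation}
where $\langle y^{2j}\rangle=(2j-1)!!\,(-\theta)^j$ and $\langle y^{2j+1}\rangle=0$. The coefficients of $z^{-\nu}\varphi_\nu$ are polynomial in $\nu$. Differentiation under the integral sign and integration by parts are valid for saddle point expansions, and they give
\begin{equation}\label{rec}
\varphi_{\nu+1}=\Big(z-\frac\hbar{z^r}\Big(z\p_z-\frac{r-1}2\Big)\Big)\varphi_\nu,\qquad z^r\varphi_\nu=\varphi_{\nu+r}+r\hbar\nu\,\varphi_{\nu-1}.
\end{equation}
For $m\ge0$ let $h_m=N(N+1)\cdots(N+m-1)\,(r\hbar/x)^m$, so that $h_0=1$. For $k\ge-1$ put
\[
f_k=z^{-N}\varphi_{N+k}(z),\qquad g_k=\sum_{j\ge0}\frac{h_{k+1+j(r+1)}}{j!\,\big(r(r+1)\hbar\big)^j},\qquad \mathbf f_k=(f_k,\ \e^{-1}g_k).
\]
Up to a common factor, $g_k$ is the expansion at the endpoint $w=0$ of the integral in \eqref{pearcey} with $\nu=N+k$. Note that $g_{-1}=1+\OO(\hbar)$, while $g_k\in\hbar x^{-1}\CC[x^{-1}][[\hbar]]$ for $k\ge0$. Let $Y=-r\hbar x^{-1}\nabla$.

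\begin{lem}\label{relations}
We have $Y\mathbf f_k=\mathbf f_{k+1}$ for $k\ge-1$, and $x\mathbf f_0=\mathbf f_r+r\hbar N\,\mathbf f_{-1}$.
\end{lem}
\begin{prf}
On the first summand $Y=z-\hbar z^{-r}(z\p_z+N-\frac{r-1}2)$, and both relations follow from \eqref{rec}. On the second summand $Y=-r\hbar(\p_x-N/x)$. So $Yh_m=h_{m+1}$ and $Yg_k=g_{k+1}$. Finally $xh_{m+1}=r\hbar(N+m)h_m$, whence
\[
xg_0=\sum_{j\ge0}\frac{r\hbar\,(N+j(r+1))\,h_{j(r+1)}}{j!\,\big(r(r+1)\hbar\big)^j}=r\hbar N\,g_{-1}+g_r .
\]
\end{prf}

Define $G$ on the standard basis by
\[
G(z^k,0)=\mathbf f_k\quad(0\le k<r),\qquad G(0,1)=\e\,\mathbf f_{-1}.
\]
Then $G\in1+\e\,\mathcal E[[\e]]$.

\begin{prp}\label{solves}
The tau function $\tau_G$ satisfies \eqref{W}.
\end{prp}
\begin{prf}
By Lemma \ref{relations}, $Y$ sends each of the $r+1$ generators of $\VV=G\HH_+$ into $\VV$. In particular $Y\mathbf f_{r-1}=x\mathbf f_0-r\e N\cdot\e\mathbf f_{-1}$. Since $[Y,h(x)]=-r\hbar h'(x)$, we get $Y\VV\subset\VV$. Thus $\hbar\nabla\VV\subset x\VV$ and the residue is zero. As $P_k=\min(k,r+1)$, Corollary \ref{crit} applies.
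\end{prf}

\begin{lem}\label{sato}
The limit \eqref{ZN} exists $\hbar$-adically, and $\tau_G=\ZZ_N$.
\end{lem}
\begin{prf}
At $S=0$ the operator $\gamma$ is trivial on the second summand. So \eqref{tau} reduces to $\det(1+\gamma\pi_+\gamma^{-1}\Theta_{11})$, where $\Theta_{11}$ is the block of $\Theta$ on the first summand. For $k\ge0$ we have $\mathbf f_k=Y^k\mathbf f_0\in\VV$ and $\pi_+\mathbf f_k=(\pi_+f_k,0)$. Therefore $f_k=(1+\Theta_{11})\pi_+f_k$, and
\[
\pi_+\gamma^{-1}f_k=\gamma^{-1}\,(1+\gamma\pi_+\gamma^{-1}\Theta_{11})\,\pi_+f_k .
\]
In the basis $1,z,z^2,\dots$ the operator $\gamma^{-1}$ is lower unitriangular, and $z^k\mapsto\pi_+f_k$ is upper unitriangular. So the determinants in \eqref{ZN} are the leading principal minors of $1+\gamma\pi_+\gamma^{-1}\Theta_{11}$. They converge to $\tau_G|_{S=0}$. The constraint with $i=1$ says that $(\p_{T_{rk}}+\p_{S_k})\tau_G=0$ for all $k\ge1$, which gives the dependence on $S$.
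\end{prf}

Give $T_k$ weight $k$ and $S_k$ weight $rk$. By \eqref{ZN}, the coefficient of $\hbar^p$ in $\ZZ_N$ is homogeneous of weight $(r+1)p$ and polynomial in $N$. So $N$ and $\hbar$ may be given values in any field $\Bbbk\supset\CC$.

\begin{prp}\label{field}
For $N\in\Bbbk$ and $\hbar\in\Bbbk^*$, the solutions of \eqref{W} in $\Bbbk[[T,S]]$ are the constant multiples of $\ZZ_N$.
\end{prp}
\begin{prf}
The coefficient of a monomial in $x,T,S$ in $W^i\ZZ$ involves finitely many coefficients of $\ZZ$. So $\ZZ_N$ remains a solution after specialization. Conversely, let $\ZZ$ be a solution for $\hbar=\hbar_0$ with $\ZZ(0)=0$. Rescaling $z$ shows that $\ZZ(u^kT_k,u^{rk}S_k)\in\Bbbk[T,S][[u]]$ solves \eqref{W} with $\hbar=u^{r+1}$ and $c_1=-1/(r\hbar_0)$. It vanishes by Lemma \ref{unique}.
\end{prf}

\begin{prp}\label{wronski}
For $\hbar=1$ and integers $N\ge0$ we have $Z_N=Z\det(\p^j\Psi_k)_{0\le j,k<N}$.
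\end{prp}
\begin{prf}
Let $\xi=\sum T_kz^k$, and let $\psi=e^\xi Z(T-[z^{-1}])/Z(T)$ be the wave function of $Z$. It solves the linear equations in \eqref{ext}. By \cite[Sections 3 and 4]{BY},
\[
\psi|_{T_{\ge2}=0}=\sum_{k\ge0}\frac{T_1^k}{k!}\,Y_0^k\,a(z),\qquad Y_0=z-z^{-r}\Big(z\p_z-\frac{r-1}2\Big),
\]
where $a$ is the unique series $1+\OO(z^{-1})$ with $Y_0^ra=z^ra$. By \eqref{rec}, $Y_0^ka=\varphi_k$. So the point of the Sato Grassmannian that corresponds to $Z$ is spanned by $\varphi_0,\varphi_1,\dots$. Formula \eqref{ZN} with $N=0$ is Sato's formula for its tau function, hence $Z_0=Z$.

Expand $\psi$ in the series $\varphi_k=z^k+\dots$, $k\in\mathbb Z$. The coefficients solve the linear equations in \eqref{ext}, and their initial values show that $\psi=\sum_{k\ge0}\Psi_k\varphi_k$. Since $\psi=e^\xi(1+\OO(z^{-1}))$, every monomial of $\Psi_k$ has weight at least $k$. Put $X_{ik}=[z^i]e^{-\xi}\varphi_k$. Since $e^{-\xi}\p^j\psi=z^j+\OO(z^{j-1})$, we have
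\begin{equation}\label{triang}
\sum_{k\ge0}X_{ik}\,\p^j\Psi_k=\delta_{ij}\qquad\text{for }i\ge j .
\end{equation}
For $l>N$, multiply $(X_{ik})_{0\le i,k<l}$ on the right by the matrix whose $j$-th column is $(\p^j\Psi_k)_{k<l}$ for $j<N$, and is the $j$-th unit vector for $j\ge N$. Work modulo terms of weight greater than $l-N$. By \eqref{triang} the product is block upper triangular, and its upper left $N\times N$ block is unitriangular. So, to this accuracy,
\[
\det(X_{ik})_{0\le i,k<l}\cdot\det(\p^j\Psi_k)_{0\le j,k<N}=\det(X_{ik})_{N\le i,k<l}.
\]
As $l\to\infty$ the first determinant tends to $Z_0$ and the last one to $Z_N$.
\end{prf}

\noindent{\it Proof of Theorem \ref{main}}\ Parts (ii) and (iii) are Propositions \ref{field} and \ref{wronski}. Convergence and polynomiality in (i) were shown above, and \eqref{ZN} is Sato's formula for the tau function of the span of $f_0,f_1,\dots$. It remains to find the string equation. Up to an additive constant,
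\[
2W^2=\ :\!(W^1)^2\!:-\sum_a:\!(M_a+D_a)^2\!: .
\]
The coefficient of $x^1$ in the first term annihilates $\ZZ_N$, by the constraint with $i=1$. At $S=0$ the coefficient of $x^1$ in the sum is $\frac2rL_{-1}^{(N)}$. So the constraint with $i=2$ gives $L_{-1}^{(N)}Z_N=0$.\hfill$\Box$

\begin{emp}
From \eqref{gauss} we find $z^{-\nu}\varphi_\nu=1-\big(\frac{\nu(\nu-r)}2+\frac{(r-1)(2r+1)}{24}\big)\theta+\OO(\theta^2)$. The coefficient of $\hbar$ in $\log Z_N$ is
\[
\frac16\sum_{i+j+k=r+1}ijk\,T_iT_jT_k+\frac N2\sum_{i+j=r+1}ij\,T_iT_j+\Big(\frac{r^2-1}{24}+\frac{r+1}2N^2\Big)T_{r+1}.
\]
\end{emp}

\section{Topological recursion on the smooth curve}

We prove Theorem \ref{smooth} by showing that the recursion on \eqref{curve} solves the same constraints. KP integrability of the recursion on any rational curve is known from \cite{ABDKS}, but we shall not need it.

The zeros of $dx$ are the roots of $rw^{r+1}=\kappa$. They are simple, and their critical values $(r+1)\kappa/(rw)$ are distinct. Let $w\mapsto\bar w$ be the local involution at such a zero. We use the recursion kernel $\frac12\int_{\bar w}^w\omega_{0,2}(w_0,\cdot)\big/\big(\omega_{0,1}(w)-\omega_{0,1}(\bar w)\big)$ and the following standard facts \cite{EO,BEO}. The $\omega_{g,m}$ are symmetric, and for $2g-2+m>0$ their only poles are at the zeros of $dx$. Moreover, for every $g$ and every set $J$ of further variables, the expressions
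\begin{gather}
\frac{\omega_{g,|J|+1}(w,J)+\omega_{g,|J|+1}(\bar w,J)}{dx(w)},\label{loop1}\\
\frac1{dx(w)^2}\Big(\omega_{g-1,|J|+2}(w,\bar w,J)+\sum_{\substack{g_1+g_2=g\\ J_1\sqcup J_2=J}}\omega_{g_1,|J_1|+1}(w,J_1)\,\omega_{g_2,|J_2|+1}(\bar w,J_2)\Big)\label{loop2}
\end{gather}
are holomorphic in $w$ at each zero of $dx$.

Let $\xi$ stand for $\sum T_kz^k$ near $w=\infty$ and for $\sum S_kx^k$ near $w=0$. For a one-form $\omega$ put $\mathcal I\omega=-\Res_{w=\infty}\xi\omega-\Res_{w=0}\xi\omega$, and let $\mathcal I^l$ be this operation applied in $l$ variables. Define
\[
F=\sum_{g\ge0,\ l\ge1}\frac{\hbar^{2g-2+l}}{l!}\,\mathcal I^l\omega_{g,l},\qquad
\hat\omega_m=\sum_{g,l\ge0}\frac{\hbar^{2g-2+m+l}}{l!}\,\mathcal I^l\omega_{g,m+l}\quad(m\ge1).
\]
In the term $\mathcal I^2\omega_{0,2}$ of $F$ we subtract $dz_1dz_2/(z_1-z_2)^2$ when both variables are at $\infty$, and $dx_1dx_2/(x_1-x_2)^2$ when both are at $0$. Then $F\in\Bbbk[[T,S]]$ with $\Bbbk=\CC((\hbar))$. Each coefficient of $\hat\omega_m$ is a rational form in $m$ variables.

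\begin{prp}\label{EOW}
The series $e^F$ satisfies \eqref{W} for the data \eqref{open} with $N=\kappa/(r\hbar)$.
\end{prp}
\begin{prf}
Let $w_1(x),\dots,w_{r+1}(x)$ be the preimages of $x$, and consider
\[
E_i(x)=\frac1{dx^i}\sum_{|I|=i}\ \sum_\Pi\ \prod_{J\in\Pi}\hat\omega_{|J|}\big((w_a)_{a\in J}\big),
\]
with $\Pi$ as in \eqref{cumulant}. Each coefficient of $E_i$ is symmetric in the preimages. So it is a rational function of $x$, and its finite poles can only be critical values. At a critical value exactly two preimages $w,\bar w$ collide. The terms in which $I$ contains neither are regular. Those in which $I$ contains one of them combine into expressions \eqref{loop1} times regular factors. Those in which $I$ contains both combine in the same way into expressions \eqref{loop2}, once we fix the union of the blocks that contain $w$ or $\bar w$. Hence each coefficient of $E_i$ is a polynomial in $x$.

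Now expand at $x=\infty$. There $r$ preimages tend to $\infty$, with $w=z-\frac\kappa rz^{-r}+\dots$, and one tends to $0$, with $w=\kappa/x+\dots$. On the sheet $a$ this gives
\[
\hbar^{-1}\omega_{0,1}=\Big(\frac{\eta_a}\hbar+\frac{Q_\mu}{r_\mu}+\OO(\zeta_a^{-1})\Big)\frac{dx}x .
\]
The singular part of $\omega_{0,2}$ contributes $d\xi$ to $\hat\omega_1$ and $B_{ab}(dx/x)^2$ to $\hat\omega_2(w_a,w_b)$. All remaining terms are derivatives of $F$. Thus $\hat\omega_{|J|}((w_a)_{a\in J})$ expands as $\Omega_J\,(dx/x)^{|J|}$. By \eqref{cumulant}, $e^{-F}W^ie^F=x^iE_i(x)=\OO(x^i)$.
\end{prf}

\noindent{\it Proof of Theorem \ref{smooth}}\ By Propositions \ref{EOW} and \ref{field}, $e^F=\ZZ_{\kappa/(r\hbar)}$. Put $p=(k_1+\dots+k_m)/(r+1)$. The derivative of $\log Z_N$ in the theorem has the form $\hbar^pR(N)$, where $R$ is a polynomial and is zero unless $p$ is an integer. So for every $\kappa\ne0$,
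\[
\hbar^pR\Big(\frac\kappa{r\hbar}\Big)=\sum_g\hbar^{2g-2+m}F_{g,m}[k_1,\dots,k_m]\qquad\text{in }\CC((\hbar)).
\]
Comparing powers of $\hbar$ gives both assertions.\hfill$\Box$

\section{W-constraints for an arbitrary twist}

We return to general data \eqref{data}. Put $\lambda_k=P_k-P_{k-1}$ for $k\ge1$; note that $P_0=0$ and $\lambda_1\ge1$. Under condition (b) define the integers
\[
m_1=\frac{r_1+1}{s_1}-1,\qquad m_\mu=r_\mu\quad(1<\mu<d),\qquad m_d=\frac{r_d-1}{s_d}+1 .
\]

\begin{lem}\label{comb}
The sequence $\lambda$ is non-increasing if and only if (b) holds. In that case
\begin{equation}\label{lambda}
\lambda=\big((m_1+1)^{s_1},\ m_2,\dots,m_{d-1},\ (m_d-1)^{s_d}\big),
\end{equation}
where exponents denote repetition, and one of the following holds:
\[
\text{\rm(A)}\ \ m_1\ge\dots\ge m_d\ge1;\qquad\qquad\text{\rm(B)}\ \ d=2,\ \ m_2=m_1+1,\ \ s_1,s_2\ge2 .
\]
\end{lem}
\begin{prf}
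For $k=s_1+\dots+s_{\mu-1}+j$ with $1\le j\le s_\mu$ we have
\[
P_k=\min\big(n,\ 1+r_1+\dots+r_{\mu-1}+\lfloor jr_\mu/s_\mu\rfloor\big).
\]
So $\lambda$ is the concatenation of the blocks $\big(\lfloor jr_\mu/s_\mu\rfloor-\lfloor(j-1)r_\mu/s_\mu\rfloor\big)_{1\le j\le s_\mu}$, with $1$ added to the very first entry and subtracted from the very last. If $s_d=\infty$, the last block simply consists of zeros.

Let $1<s_\mu<\infty$. Before modification the block takes two consecutive values, beginning with the smaller and ending with the larger. Such a block in the middle is not non-increasing. After modification, the first or last block still takes at most these two values, and it begins and ends with the same one. So it is non-increasing exactly when it is constant, that is, when $s_\mu$ divides its sum. These sums are $r_1+1$ and $r_d-1$. This proves that (b) is necessary and that it implies \eqref{lambda}.

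Assume (b). Then $r_1/s_1=m_1+1-1/s_1$ and $r_d/s_d=m_d-1+1/s_d$. For $d\ge3$ the ordering in \eqref{data} gives (A). For $d=2$ it gives $m_2\le m_1+2-1/s_1-1/s_2$, hence (A) or (B). (If $s_2=\infty$ and $m_2=m_1+1$, then $m_1=0$ and $s_1=r_1+1\ge2$.) In both cases \eqref{lambda} is non-increasing.
\end{prf}

\begin{prp}\label{exist}
If (b) holds, then for every $Q$ with $\sum Q_\mu=0$ there is a $G$ that satisfies the hypotheses of Corollary \ref{crit}.
\end{prp}
\begin{prf}
We build a connection on $\HH_+$ with the required residue and then conjugate it to $\nabla$.

Let $E^{\mu j}_{\nu k}\in\mathcal E$ send $z_\nu^k$ to $z_\mu^j$ and kill the other standard basis vectors. An element $X\in\mathcal E$ also has a matrix $(X_{ab})$ with respect to the sheets. The entries of $E^{\mu j}_{\nu k}$ are $\zeta_a^j\zeta_b^{-k}/r_\nu$ for $a$ in the component $\mu$ and $b$ in the component $\nu$, and zero otherwise. The $\eta_a$ are distinct, so $\mathcal E=H\oplus[\eta,\mathcal E]$, and the projection to $H$ takes the diagonal entries.

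Let $\nabla_0=\nabla|_{Q=0}$ and $\rho=\sum_{\mu,j}\frac{2j+1-r_\mu}{2r_\mu}E^{\mu j}_{\mu j}$. Then $\rho_{aa}=0$, and the residue of $\hbar\nabla_0-\hbar\rho$ on $\HH_+$ is multiplication by $\eta$. The Jordan chains of this residue are given by the classes modulo $s_\mu$ of the exponents $0,\dots,r_\mu-1$. On the summand $\mu$ there is one chain of length $m_\mu$. If it is not empty it ends in $z_\mu^{j_\mu}$, where $j_1=r_1-s_1$ and $j_\mu=r_\mu-1$ for $\mu>1$. In addition there are $s_1-1$ chains of length $m_1+1$ and $s_d-1$ chains of length $m_d-1$. We consider
\[
\mathcal L=\hbar\nabla_0-\hbar\rho+\e U_1+\e^2U_2
\]
and the element $V^0\in H$ with values
\[
V^0_a=(U_2)_{aa}+\sum_{b\ne a}\frac{(U_1)_{ab}(U_1)_{ba}}{\eta_a-\eta_b}.
\]

\emph{Case} (A). Take parameters $q_\mu$ with $\sum q_\mu=0$, and put $U_1=0$, $U_2=\sum_{\mu,\nu}q_\mu E^{\mu j_\mu}_{\nu j_\nu}$. Then $V^0=q_\mu/r_\mu$ on the summand $\mu$. Write the chain of length $m_\mu$ as $v_\mu^{m_\mu-1}\mapsto\dots\mapsto v_\mu^0=z_\mu^{j_\mu}$. The residue of $\mathcal L$ sends each $v_\mu^0$ to $v=\hbar\sum q_\nu v_\nu^0$, and it kills $v$. If $q_d\ne0$, the span of these $d$ chains has the Jordan basis
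\begin{gather*}
v_1^{m_1-1},\dots,v_1^0,\,v;\qquad v_\mu^p-v_1^p\quad(1<\mu<d,\ 0\le p<m_\mu);\\
\hbar\sum_\nu q_\nu v_\nu^p-v_1^{p-1}\quad(1\le p<m_d).
\end{gather*}
The chain lengths are $m_1+1,m_2,\dots,m_{d-1},m_d-1$. So the residue has Jordan type \eqref{lambda}. If $q_d=0$, the ranks of its powers can only drop, and the bound in Corollary \ref{crit} still holds.

\emph{Case} (B). Put $m=m_2$, so that $r_1=ms_1-1$ and, for finite $s_2$, $r_2=(m-1)s_2+1$. Take one parameter $q$, and put
\[
U_1=x\big(r_1E^{2,0}_{1,r_1-1}+q\,r_2E^{1,0}_{2,r_2-1}\big),\qquad U_2=0 .
\]
The residue of $\mathcal L$ is multiplication by $\eta$, which in this case already has type \eqref{lambda}. Let $a$ and $b$ run over the first and second component, respectively. Then $(U_1)_{ba}=\zeta_a$ and $(U_1)_{ab}=q\zeta_b$, so
\[
V^0_a=q\sum_b\frac{\zeta_a\zeta_b}{\eta_a-\eta_b},\qquad V_b^0=-q\sum_a\frac{\zeta_a\zeta_b}{\eta_a-\eta_b}.
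\]
Suppose first that $s_1/r_1<s_2/r_2$, and expand the fraction as $\sum_{p\ge0}\zeta_a\zeta_b\eta_b^p\eta_a^{-p-1}$. The terms with $p<m-1$ disappear in both sums, because $0<1+ps_2<r_2$ and $0<(p+1)s_1-1<r_1$. The term $p=m-1$ is the nonzero constant $c_2^{m-1}c_1^{-m}$, and the later terms have positive order. (If $s_2=\infty$, then $m=1$ and only $p=0$ occurs.) If instead $s_1/r_1=s_2/r_2$, then $s_1=s_2=2$ and $r_1=r_2=2m-1$. Summing over roots of unity gives
\[
V_a^0=-V_b^0=q\,r_1\frac{(c_1c_2)^{m-1}}{c_1^{r_1}-c_2^{r_1}} .
\]

In both cases $V^0\in H_+$. Moreover, the constant terms of $r_\mu V^0$ on the $d$ summands define a linear isomorphism from the space of parameters $q$ onto the hyperplane $\sum Q_\mu=0$.

\emph{Conjugation.} Conjugating $\mathcal L$ by $\exp(\e^kX)$, $X\in\mathcal E$, adds $[X,\eta]$ to the coefficient of $\e^k$ and leaves the lower coefficients unchanged. Proceeding through $k=1,2,\dots$ we find $G'\in1+\e\,\mathcal E[[\e]]$ with
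\[
G'\mathcal LG'^{-1}=\hbar\nabla_0+\hbar V,\qquad V\in H[[\e]],\qquad V|_{\e=0}=V^0 .
\]
Indeed $U_1$ has zero diagonal. So the first step, with $X_{ab}=(U_1)_{ab}/(\eta_a-\eta_b)$, removes it and adds $\frac12[X,U_1]$ to the coefficient of $\e^2$. All coefficients of $G'$ and $V$ are polynomial in $q$.

Let $\tilde Q_\mu(q,\e)$ be the constant term of $r_\mu V$ on the summand $\mu$. The operator $\mathcal L-\hbar\nabla_0$ is traceless, and each conjugation changes its trace by $-\hbar\e^kx\p_x\operatorname{tr}X$, which has no constant term. Hence $\sum\tilde Q_\mu=0$. By the isomorphism above we can solve $\tilde Q(q,\e)=Q$ for a power series $q=q(\e)$, and we fix this value.

Choose $h\in H[[\e]]$ without constant terms such that $x\p_xh=V-Q_\mu/r_\mu$ on each summand. Its value $h^0$ at $\e=0$ contains only positive powers. So $e^h$ is defined, and $e^hG'$ conjugates $\mathcal L$ to $\hbar\nabla$. Put $G=e^hG'e^{-h^0}\in1+\e\,\mathcal E[[\e]]$. Then $G\HH_+=e^hG'\HH_+$ is stable under $\hbar\nabla$, and the residue is conjugate to that of $\mathcal L$.
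\end{prf}

For the converse we pass to the classical limit. The constraints become the vanishing of certain coefficients of $e_i(y)$, and the existence of a solution forces their Poisson brackets to vanish as well.

\begin{prp}\label{necessary}
If (a) holds, then $\lambda$ is non-increasing.
\end{prp}
\begin{prf}
\emph{Step 1: the classical limit.} By Lemma \ref{unique}, for $Q$ in the dense set we may normalize the solution as $\exp\sum_{p\ge1}\hbar^pF_p$ with $F_p|_{T=0}=0$. We claim that $F_p$ is given by a polynomial in $(T,Q)$ of degree at most $p+2$.

Assume this for $F_1,\dots,F_{p-1}$. By \eqref{cumulant}, the coefficient of $\hbar^{p+1}$ in $(\hbar^i\ZZ^{-1}W^i\ZZ)_i$ is $\Lambda(DF_p)+R_p$, where $R_p$ is built from $F_1,\dots,F_{p-1}$. In the terms that enter $R_p$, the coefficient of $\hbar^j$ in $\hbar^{|J|}\Omega_J$ has degree at most $j+2-2|J|$. So $R_p$ has degree at most $p+1$. Lemma \ref{linear} gives $DF_p=-\pi_-\Lambda^{-1}R_p$, which proves the claim.

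By density the constraints now hold identically in $Q$. Let $\mathcal F$ be the sum over $p$ of the parts of $F_p$ of degree $p+2$. Put $y=\eta+M^\circ+D\mathcal F$, a formal series in $(T,Q)$ with values in $H$. In the constraints, take the part of degree $j$ of the coefficient of $\hbar^j$. Only partitions into singletons contribute, and we get
\begin{equation}\label{classical}
\big(e_i(y)\big)_i\in\OO_\ell .
\end{equation}

\emph{Step 2: brackets.} Write $\dot f=x\p_xf$ and $\{f,g\}=f\dot g-g\dot f$. For $k<\ell(i)$ define $\alpha$ by $\alpha_a=x^{-k}\p e_i(y)/\p y_a$, and let $\alpha_{\mu,j}$ be its coefficient of $z_\mu^j$. Differentiating $[x^k]e_i(y)=0$ with respect to $T_{\mu,j}$ gives
\[
j\,\alpha_{\mu,-j}+\sum_\nu\sum_{l\ge1}\alpha_{\nu,l}\,\frac{\p^2\mathcal F}{\p T_{\nu,l}\,\p T_{\mu,j}}=0,\qquad j\ge1 .
\]
Let $\alpha'$ come in the same way from $k'<\ell(i')$. The symmetry of the second derivatives gives
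\begin{equation}\label{bracket}
[x^0]\sum_a\{\alpha_a,\alpha'_a\}=2\sum_\mu\sum_{j\ge1}j\,\big(\alpha_{\mu,-j}\alpha'_{\mu,j}-\alpha_{\mu,j}\alpha'_{\mu,-j}\big)=0 .
\end{equation}

\emph{Step 3: identities extend to $\OO_\ell$.} Let a polynomial function on $\OO_\ell$ vanish on the family \eqref{classical}. We show that it vanishes at any $e^*\in\OO_\ell$. Since $\Lambda$ is bijective, there is $y^*\in\eta+tH[[t]]$ with $e_i(y^*)=(1-t)e_i(\eta)+te_i^*$ for all $i$. Choose $T(t),Q(t)$ with entries in $t\CC[[t]]$ such that $M^\circ=\pi_+(y^*-\eta)$. Here $\sum Q_\mu(t)=0$, because $e_1(y^*)=\OO(x)$.

With this choice $y-y^*\in tH_-[[t]]$. By \eqref{classical}, its lowest $t$-coefficient $h$ satisfies $\Lambda h\in\OO_\ell$, so $h=0$ by Lemma \ref{linear}. Thus $y=y^*$. The polynomial therefore vanishes at $(1-t)e(\eta)+te^*$ identically in $t$, and we may put $t=1$.

\emph{Step 4.} Suppose $\lambda_k<\lambda_{k+1}$ for some $k$, and put $P=P_k$. Then $1\le P<n$ and $\ell(P+1)>k$. Write $e_i=e_i(y)$, with $e_0=1$ and $e_i=0$ for $i>n$, and let $X_a=\p e_{P+1}/\p y_a$.

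First let $\lambda_k=0$, so that $\ell(P)\le k-1$. Apply \eqref{bracket} to $\alpha=x^{-k}X$ and $\alpha'=x^{2-k}X$. It gives $[x^{2k-2}]\sum_aX_a^2=0$. The sum is a polynomial in the $e_i$, so by Step 3 this identity holds on all of $\OO_\ell$. Take $e_P=x^{k-1}$ and all other $e_i$ with $i\ge1$ equal to zero. Exactly $n-P$ of the corresponding roots vanish, so $\sum_aX_a^2=(n-P)x^{2k-2}$. This is a contradiction.

Now let $\lambda_k>0$. Put $u=P-\lambda_k=P_{k-1}$ and $v=P+\lambda_k+1$, so that $P+2\le v\le P_{k+1}$. Let $X'_a=\p e_{P+2}/\p y_a=e_{P+1}-y_aX_a$. For $E(\beta)=\prod_a(1+\beta y_a)$ we have
\[
\sum_a\dot y_a\,\frac{E(\beta)E(\beta')}{(1+\beta y_a)(1+\beta'y_a)}=\frac{\dot E(\beta)E(\beta')-E(\beta)\dot E(\beta')}{\beta-\beta'} .
\]
The coefficient of $(\beta\beta')^P$ gives $\sum_a\dot y_aX_a^2=\sum_{i=0}^P\{e_i,e_{2P+1-i}\}$. Since $\sum_aX_a=(n-P)e_P$, it follows that
\[
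\sum_a\{X_a,X'_a\}=(n-P)\{e_P,e_{P+1}\}-\sum_{i=0}^P\{e_i,e_{2P+1-i}\}.
\]
Apply \eqref{bracket} to $\alpha=x^{-k}X$ and $\alpha'=x^{-k}X'$. By Step 3, the coefficient of $x^{2k}$ on the right-hand side vanishes on all of $\OO_\ell$. Take $e_u=x^{k-1}$, $e_v=x^{k+1}$ and all other $e_i$ with $i\ge1$ equal to zero. If $u=0$ then $k=1$, so this agrees with $e_0=1$. The right-hand side becomes $-\{x^{k-1},x^{k+1}\}=-2x^{2k}$, again a contradiction.
\end{prf}

\noindent{\it Proof of Theorem \ref{class}}\ Proposition \ref{necessary} and Lemma \ref{comb} show that (a) implies (b). Assume (b). Proposition \ref{exist} and Corollary \ref{crit} give a solution $\tau_G\in\CC[T][[\e]]$ with $\tau_G(0)=1$. It is unique by Lemma \ref{unique}. In particular it is invariant under $\e\mapsto-\e$, so it lies in $\CC[T][[\hbar]]$. This proves (c), and (c) clearly implies (a).\hfill$\Box$

\begin{thebibliography}{99}\small

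\bibitem{A1} A. Alexandrov, Open intersection numbers, Kontsevich--Penner model and cut-and-join operators, arXiv:1412.3772.

\bibitem{A2} A. Alexandrov, Open intersection numbers and free fields, arXiv:1606.06712.

\bibitem{ABDKS} A. Alexandrov, B. Bychkov, P. Dunin-Barkowski, M. Kazarian, S. Shadrin, Any topological recursion on a rational spectral curve is KP integrable, arXiv:2406.07391.

\bibitem{BEM} R. Belliard, B. Eynard, O. Marchal, Loop equations from differential systems on curves, Ann. Henri Poincar\'e 19 (2018).

\bibitem{BBE} M. Berg\`ere, G. Borot, B. Eynard, Rational differential systems, loop equation, and application to the $q$th reductions of KP, Ann. Henri Poincar\'e 16 (2015).

\bibitem{BY} M. Bertola, D. Yang, The partition function of the extended $r$-reduced Kadomtsev--Petviashvili hierarchy, J. Phys. A 48 (2015), 195205.

\bibitem{BBCCN} G. Borot, V. Bouchard, N. K. Chidambaram, T. Creutzig, D. Noshchenko, Higher Airy structures, $\mathcal W$ algebras and topological recursion, arXiv:1812.08738.

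\bibitem{BEO} G. Borot, B. Eynard, N. Orantin, Abstract loop equations, topological recursion and new applications, Commun. Number Theory Phys. 9 (2015).

\bibitem{BKS} G. Borot, R. Kramer, Y. Sch\"uler, Higher Airy structures and topological recursion for singular spectral curves, arXiv:2010.03512.

\bibitem{BCGS} V. Bouchard, N. K. Chidambaram, A. Giacchetto, S. Shadrin, Theta classes: generalized topological recursion, integrability and $\mathcal W$-constraints, arXiv:2505.11291.

\bibitem{Bu} A. Buryak, Open intersection numbers and the wave function of the KdV hierarchy, arXiv:1409.7957.

\bibitem{BCT2} A. Buryak, E. Clader, R. J. Tessler, Open $r$-spin theory II: the analogue of Witten's conjecture for $r$-spin disks, J. Differential Geom. 128 (2024), 1--75.

\bibitem{BCT3} A. Buryak, E. Clader, R. J. Tessler, Open $r$-spin theory III: a prediction for higher genus, arXiv:2211.16302.

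\bibitem{E} B. Eynard, Invariants of spectral curves and intersection theory of moduli spaces of complex curves, Commun. Number Theory Phys. 8 (2014).

\bibitem{EO} B. Eynard, N. Orantin, Invariants of algebraic curves and topological expansion, Commun. Number Theory Phys. 1 (2007).

\bibitem{KS} V. Kac, A. Schwarz, Geometric interpretation of the partition function of 2D gravity, Phys. Lett. B 257 (1991).

\bibitem{KL} V. Kac, J. van de Leur, The $n$-component KP hierarchy and representation theory, J. Math. Phys. 44 (2003).

\bibitem{KMMM} S. Kharchev, A. Marshakov, A. Mironov, A. Morozov, Generalized Kontsevich model versus Toda hierarchy and discrete matrix models, Nucl. Phys. B 397 (1993).

\bibitem{PST} R. Pandharipande, J. P. Solomon, R. J. Tessler, Intersection theory on moduli of disks, open KdV and Virasoro, arXiv:1409.2191.

\bibitem{SW} G. Segal, G. Wilson, Loop groups and equations of KdV type, Publ. Math. IH\'ES 61 (1985).

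\bibitem{TZ} R. J. Tessler, Y. Zhao, Open $r$-spin theory in genus one, and the Gelfand--Dikii wave function, arXiv:2601.04114.

\end{thebibliography}

\end{document}
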